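# Averaged gap and end-to-end correlation of random transverse-field Ising chains: exact asymptotics in the microcanonical ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random transverse-field Ising chain of length $L$ when the product of the couplings divided by the product of the fields is fixed. For a large class of continuous disorder distributions, we prove that the critical averaged gap behaves as $\mathcal A\,\Gamma^{-1/4}e^{-3\Gamma/2+2\sqrt\Gamma}$. Here $\Gamma=(\pi^2\sigma^2L)^{1/3}$ and $\sigma^2$ is the variance of $\ln(J/h)$. This establishes the exponential factor predicted by real-space renormalization, corrects the predicted prefactor $L^{-1/6}$ to $L^{-1/12}$, and determines the amplitude $\mathcal A$. The ratio of the averaged end-to-end correlation to the averaged gap tends to the universal value $1/\pi$. We also obtain the exact tail of the gap distribution. Off criticality, the averaged gap begins to vary at a distance $L^{-5/6}$ from the critical point, and its leading exponent has a singular crossover at a distance $L^{-2/3}$ on the ordered side.

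## I. Introduction

### A. Canonical and microcanonical ensembles for the disorder

Near an infinite-randomness critical point, averages are dominated by rare samples, so a single global constraint on the disorder can change them completely. The standard example is the open chain [1]

$$H=-\sum_{i=1}^{L-1}J_i\sigma^z_i\sigma^z_{i+1}-\sum_{i=1}^Lh_i\sigma^x_i,\qquad J_i,h_i>0. \tag{1}$$

In the canonical ensemble, with average $\mathbb E$, the $J_i$ and the $h_i$ form two independent i.i.d. sequences. We take critical distributions and choose the unit of energy so that $\mathbb E\ln J=\mathbb E\ln h=0$. We set $\sigma^2=\mathrm{var}(\ln J)+\mathrm{var}(\ln h)$.

In the microcanonical ensemble [2,3], with average $[\cdot]_u$, this distribution is conditioned on

$$S\equiv\sum_{i=1}^{L-1}\ln J_i-\sum_{i=1}^L\ln h_i=u. \tag{2}$$

The distance to criticality is $u/L$, and $u>0$ is the ordered side. The observables are the gap $\Delta=E_1-E_0$ and the ground-state correlation $C=\langle\sigma^z_1\sigma^z_L\rangle$.

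### B. Previous results on the averaged observables

Using the real-space renormalization group (RSRG), Fisher and Young [4] found that $\mathbb E\,C$ decays as $1/L$, while $\mathbb E\,\Delta$ decays as a stretched exponential. Dhar and Young [3] observed numerically that both averages decay as stretched exponentials under the constraint. Monthus [5] then solved the microcanonical RSRG and predicted, for $\sigma^2=2$,

$$[\Delta]_0,\ [C]_0\ \propto\ L^{-1/6}\exp\Big(-\tfrac32(2\pi^2L)^{1/3}+2(2\pi^2L)^{1/6}\Big). \tag{3}$$

This prediction is an extrapolation. The RSRG describes $\ln\Delta$ on its typical scale $\sqrt L$, whereas the averages come from samples with $-\ln\Delta\sim L^{1/3}$, whose probability is $e^{-cL^{1/3}}$. An error of order $\ln L$ in $\ln\Delta$ would already change the prefactor.

The lowest level of the unconstrained white-noise model was studied in [6,7]. More recently, bounds on the lowest level of individual samples were proved in [8,9], and the Brownian description of the microcanonical ensemble was developed further in [10]. To our knowledge, the asymptotics of the microcanonical averages have not been derived for the Hamiltonian (1).

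### C. Main results

We assume that $\ln J$ and $\ln h$ have densities $p_J,p_h$ of bounded variation, that these densities are $O(e^{-c|t|})$, and that $\mathbb E\,h^2<\infty$. This includes the uniform, log-normal and Gamma distributions. Throughout, $\simeq$ means that the ratio tends to one as $L\to\infty$, the letter $c$ denotes positive constants, and

$$\Gamma=(\pi^2\sigma^2L)^{1/3}.$$

Apart from $\sigma$, the disorder enters only through one constant $\kappa$, defined in Eq. (17). We prove three statements.

**(i) Tail of the gap distribution.** Let $\Omega=(\Gamma/G)^3$ and $D=G-u$. Uniformly for $G/\Gamma$ and $D/\Gamma$ in compact subsets of $(0,\infty)$,

$$\mathrm{Prob}\big(\Delta>2e^{-G}\mid S=u\big)\simeq\pi\sqrt2\Big(\frac{D}{\Omega G^2}\Big)^{3/4}\exp\Big(-\frac{\Omega G}2+2\sqrt{\Omega D}+\Omega\kappa-\frac{3D}{2G}\Big). \tag{4}$$

**(ii) Critical region.** Let $b=\Gamma-u$. Uniformly for $b/\Gamma$ in compact subsets of $(0,\infty)$,

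$$[\Delta]_u\simeq\frac{4\pi^{3/2}}{\sqrt3}\,\frac{b^{3/4}}{\Gamma}\exp\Big(-\frac{3\Gamma}2+2\sqrt b+\frac{\Gamma}{6b}+\kappa-1\Big), \tag{5}$$

$$[C]_u\simeq\frac{e^u}{\pi}\,[\Delta]_u. \tag{6}$$

**(iii) Ordered side.** For $u=\rho\Gamma$ with $\rho\ge1$ fixed,

$$\frac{\ln[\Delta]_u}{\Gamma}\to-\rho-\frac1{2\rho^2},\qquad\frac{\ln[C]_u}{\Gamma}\to-\frac1{2\rho^2}. \tag{7}$$

The proof builds on two known ideas. The first is Dyson's Riccati recursion [11], which turns the distribution of the lowest level into a first-passage problem, as in [7]. The second is the matching of two edge problems, introduced for Lyapunov exponents by Derrida and Hilhorst [12] and made rigorous at criticality in [13,14]. Here the matching is carried out for a transfer operator with absorption and complex weights.

Section II constructs this operator, and Section III solves the two edge problems. Section IV determines its leading eigenvalue and eigenvectors. Section V imposes the constraint, and Section VI computes the averages. Section VII concludes, and two technical points are proved in the appendices.

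## II. Gap and correlation in each given sample

In this Section, both observables are expressed exactly through a random walk between two walls.

### A. Free fermions

Let $\mathcal J$ be the symmetric tridiagonal $2L\times2L$ matrix with zero diagonal and off-diagonal entries $h_1,J_1,h_2,\dots,h_L$. Its eigenvalues are $\pm\epsilon_k$, with $0<\epsilon_1<\dots<\epsilon_L$ and $\prod_k\epsilon_k=\prod_ih_i$.

The Jordan–Wigner solution [15] gives $\Delta=2\epsilon_1$. Up to a phase, $\sigma^z_1\sigma^z_L$ is the product of the two extreme Majorana operators and the parity. The ground state has a definite parity and $C\ge0$, so $C=|(\mathrm{sgn}\,\mathcal J)_{1,2L}|$.

We write $\mathrm{sgn}\,\mathcal J=\frac2\pi\int_0^\infty\mathrm{Re}\,(\mathcal J-i\omega)^{-1}d\omega$. By Cramer's rule, the corner entry of the resolvent is $\pm\prod h_i\prod J_i/\prod_k(\epsilon_k^2+\omega^2)$. Therefore

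$$C=\frac2\pi e^S\int_0^\infty d\omega\prod_k\Big(1+\frac{\omega^2}{\epsilon_k^2}\Big)^{-1}. \tag{8}$$

We introduce two weights, labelled by $s=\pm1$ and both nondecreasing in $G$:

$$W_-(G)=\mathbf 1\{\epsilon_1>e^{-G}\},\qquad W_+(G)=\prod_k\big(1+e^{-2G}/\epsilon_k^2\big)^{-1}. \tag{9}$$

With $I_s=\int_{\mathbb R}e^{-G}W_s(G)\,dG$, we have

$$\Delta=2I_-,\qquad C=\frac2\pi e^SI_+,\qquad I_+\le\frac\pi2I_-. \tag{10}$$

The inequality follows by keeping only the factor $k=1$ in $W_+$.

### B. Riccati recursion

The $\epsilon_k^2$ are the eigenvalues of the tridiagonal matrix $N$ with $N_{nn}=h_n^2+J_{n-1}^2$, $N_{n,n+1}=N_{n+1,n}=h_nJ_n$ and $J_0=0$. The pivots of $N+\tau$ obey $d_{n+1}=h_{n+1}^2+J_n^2+\tau-h_n^2J_n^2/d_n$. Writing $d_n=h_n^2(1+\tau z_n)$ gives

$$z_1=h_1^{-2},\qquad z_{n+1}=h_{n+1}^{-2}\Big(1+\frac{J_n^2z_n}{1+\tau z_n}\Big). \tag{11}$$

Take $\tau=se^{-2G}$, and set $z_n=e^{2x_n}$ and $v_n=e^{2(x_n-G)}$. The determinant is the product of the pivots, and the matrix is positive definite exactly when all pivots are positive. Hence

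$$W_s=\prod_{n=1}^Lw(v_n),\qquad w(v)=\begin{cases}(1+v)^{-1}&s=+1,\\ \mathbf 1\{v<1\}&s=-1.\end{cases} \tag{12}$$

The recursion is stopped as soon as a factor vanishes. Since (11) is increasing in $z_n$, the weight $W_s$ is nonincreasing in $x_1=-\ln h_1$.

One step of (11) reads

$$x'=x+\xi+r-t,\qquad\xi=\ln\frac Jh,\qquad t=\tfrac12\ln(1+sv),\qquad r=\tfrac12\ln\big(1+J^{-2}e^{-2(x-t)}\big). \tag{13}$$

This is a centered random walk with a reflecting wall near $x=0$, due to $r$, and an absorbing wall near $x=G$.

### C. Transfer operator

For complex $\theta$ with $0<\mathrm{Re}\,\theta\le1$, define

$$Tf(x)=\Phi(v)\,\mathbb E\big[e^{-\theta r}f(x')\big],\qquad\Phi(v)=w(v)e^{\theta t}=w(v)(1+sv)^{\theta/2}. \tag{14}$$

This operator acts on bounded Borel functions with the supremum norm. We denote by $\bar T$ the operator with $\theta$ replaced by $\mathrm{Re}\,\theta$. Then $|Tf|\le\bar T|f|$ and $\bar T1\le1$.

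Since $S=x_1+\sum_{n<L}\xi_n=x_L-\sum_{n<L}(r_n-t_n)$, the generating function of $S$ is

$$Z(x,\theta)\equiv\mathbb E\big[W_se^{\theta S}\mid x_1=x\big]=e^{\theta G}\,(T^{L-1}g)(x),\qquad g(x)=w(v)e^{\theta(x-G)}. \tag{15}$$

## III. The two walls and Kesten random variables

In this Section, each wall is solved separately for arbitrary $\theta$.

### A. Definition of the constant $\kappa$

Each of the two critical Kesten recursions $K\mapsto1+e^{\pm2\xi}K$ has a locally finite invariant measure on $[1,\infty)$, unique up to a factor [16,13]. Let $V^\pm(y)$ be the mass of $[1,e^{2y}]$. The normalization can be chosen so that

$$V^\pm(y)=y+\kappa^\pm+O(e^{-cy})\qquad\text{for all real }y. \tag{16}$$

Expansions of this type are central in [13,14], and Appendix A gives a proof under our assumptions. We define

$$\kappa=\kappa^++\kappa^-. \tag{17}$$

As an example, let $J^2$ and $h^2$ have the same Gamma law of shape $\alpha$, which is the classical solvable case [11,17]. A Beta integral shows that $\frac12(K-1)^{\alpha-1}K^{-\alpha}dK$ is invariant. With $\psi$ the digamma function, this gives

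$$\kappa=\psi(1)-\psi(\alpha),\qquad\sigma^2=\psi'(\alpha)/2.$$

We set $V_2=V^+$ and $V_1(y)=\mathbb E\,V^-(y+\ln J)$. The function $V_1$ describes the invariant measure of $K\mapsto(1+h^2K)/J^2$, and it satisfies (16) with the constant $\kappa^-$.

### B. Exact solutions near each wall

Let $T_1$ be the operator (14) without the upper wall ($t=0$, $\Phi=1$). Let $T_2$ be the operator without the lower wall ($r=0$). With $K=e^{2y}$, define

$$F_1(x)=\int dV_1(y)\,(1+Ke^{-2x})^{-\theta/2},\qquad F_2(x)=\int dV_2(y)\,\Phi(vK). \tag{18}$$

For one step of $T_1$ and one step of $T_2$ respectively, we have

$$e^{2r}\big(1+Ke^{-2x'}\big)=1+\frac{1+h^2K}{J^2}e^{-2x},\qquad\Phi(v)\,\Phi(v'K)=\Phi\big(v(1+e^{2\xi}K)\big).$$

The invariance of the two measures therefore gives $T_1F_1=F_1$ and $T_2F_2=F_2$.

An integration by parts gives $F_1(x)=\int V_1(x+y)\varrho_1(y)dy$ and $F_2(x)=\int V_2(G-x+y)\varrho_2(y)dy$, where

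$$\varrho_1=-\partial_y(1+e^{2y})^{-\theta/2},\qquad\varrho_2=-\partial_y\Phi(e^{2y}).$$

Both kernels have integral one, and their first moments are derivatives of Beta integrals. For small $c$ and bounded $\theta$, we have $\int e^{-cy}|\varrho_1|=O(1)$ and $\int e^{-cy}|\varrho_2|=O(1/\mathrm{Re}\,\theta)$. Inserting (16), we obtain

$$\begin{aligned}F_1(x)&=x+a_1+O(e^{-cx}),&a_1&=\kappa^-+\tfrac12\big(\psi(1)-\psi(\theta/2)\big),\\F_2(x)&=G-x+a_2+O\big(e^{-c(G-x)}/\mathrm{Re}\,\theta\big),&a_2&=\kappa^++\tfrac12\big(\psi(1)-\psi(1-s\theta/2)\big).\end{aligned} \tag{19}$$

The two walls thus enlarge the interval $[0,G]$ by the length

$$a\equiv a_1+a_2=\frac1\theta+\kappa+O(|\theta|). \tag{20}$$

The first two terms do not depend on $s$. This is the origin of the universal ratio (6).

## IV. Spectral analysis of the transfer operator

In this Section, $A>1$ is fixed and $G\to\infty$. All estimates hold for both values of $s$, uniformly in the domain

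$$A^{-1}\le L/G^3\le A,\qquad A^{-1}\le\sqrt G\,\mathrm{Re}\,\theta\le A,\qquad|\mathrm{Im}\,\theta|\le A. \tag{21}$$

We set $R=(\ln G)^2$ and $m=\lfloor G^2\rfloor$. A quantity is called *negligible* if it is smaller than every inverse power of $G$.

### A. Range of the walls

Let $T_0f(x)=\mathbb Ef(x+\xi)$. Up to a negligible multiple of $\|f\|$,

$$Tf=T_1f\ \text{ on }x\le G-R,\qquad Tf=T_2f\ \text{ on }x\ge R,\qquad Tf=T_0f\ \text{ on }[R,G-R]. \tag{22}$$

Indeed, $t$ and $1-\Phi$ are negligible for $x\le G-R$. For $x\ge R$, the average $\mathbb E\min(1,r)$ is negligible, because $x-t\ge\min(x,G)-1$. Dropping $t$ or $r$ therefore changes the weight negligibly on average.

At fixed $J$, it also translates $x'$ by at most $|t|$ or $r$. Since $x'$ contains the independent term $-\ln h$ and $p_h$ has bounded variation, a translation by $\delta$ costs $O(\min(1,\delta))\|f\|$. This proves (22).

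### B. Absorption by the walls

The quantity $\bar T^n1(x)$ is the average of a product $\mathcal W$ of $n$ factors $w(v_i)e^{-\mathrm{Re}\,\theta\,(r_i-t_i)}$, each at most one. Let $\Sigma_j=\xi_1+\dots+\xi_j$.

By (11), $x_{j+1}\ge-\ln h_{j+1}$. Hence $\sum_{i\le j}(r_i-t_i)\ge-\Sigma_j-\ln h_{j+1}-x$, and

$$\mathcal W\le\exp\Big(-\mathrm{Re}\,\theta\,\big(\max_{1\le j\le n}(-\Sigma_j-\ln h_{j+1})-x\big)_+\Big).$$

We also have

$$\mathcal W\le\exp\Big(-\big(x+\max_{j<n}\Sigma_j-G\big)_+\Big).$$

For $s=-1$, this follows from $x_{j+1}\ge x+\Sigma_j$. For $s=+1$, each factor is at most $e^{-t_i}$, and $G\ge x_{j+1}-t_{j+1}\ge x+\Sigma_j-\sum_{i\le j+1}t_i$.

By Donsker's theorem, both maxima divided by $\sigma\sqrt n$ converge in law to the modulus of a standard Gaussian variable. For every $\varepsilon>0$, there is thus a constant $n_\varepsilon$ such that

$$\bar T^n1\le\varepsilon\quad\begin{cases}\text{on }x\le2R,&\text{if }n\ge n_\varepsilon G,\\ \text{on }x\ge G-2R,&\text{if }n\ge n_\varepsilon R^2.\end{cases} \tag{23}$$

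If $\bar T^n1\le\frac12$ on a set $Y$, then $\mathbf 1_Y\le2(1-\bar T^n1)$. A telescoping sum then gives $\sum_{j\ge0}\bar T^j\mathbf 1_Y\le2n$. Consequently

$$\sum_{j\ge0}\bar T^j\mathbf 1_{x\le2R}=O(G),\qquad\sum_{j\ge0}\bar T^j\mathbf 1_{x\ge G-2R}=O(R^2). \tag{24}$$

### C. Isolation of the leading eigenvalue

Let $\mathcal D$ be the transition operator, over the time $G^2$, of a Brownian motion of variance $\sigma^2$ per unit time killed outside $(0,G)$. Appendix B deduces from (22) and (23) that

$$\|T^m-\mathcal D\|\to0. \tag{25}$$

In the variable $x/G$, the operator $\mathcal D$ is a fixed compact operator. Its largest eigenvalue $e^{-\pi^2\sigma^2/2}$ is simple, with right and left eigenvectors

$$f_0(x)=\sin(\pi x/G)\,\mathbf 1_{[0,G]}(x),\qquad\ell_0(f)=\frac2G\int_0^G\sin(\pi x/G)f(x)\,dx.$$

An isolated simple eigenvalue is stable under perturbations that are small in norm [18]. So $T^m$ has a rank-one spectral projector $\Pi$ with $\|\Pi-f_0\otimes\ell_0\|\to0$, and the rest of its spectrum lies in a strictly smaller disc. Since $T$ commutes with $\Pi$, there is a number $\lambda$ such that

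$$T\Pi=\lambda\Pi,\qquad\lambda^m\to e^{-\pi^2\sigma^2/2},\qquad T^{L-1}=\lambda^{L-1}\big(\Pi+O(e^{-cG})\big). \tag{26}$$

Let $\ell$ be a left eigenvector with $\|\ell-\ell_0\|\to0$. For any bounded function $\phi$, we have $\ell(\phi)=m^{-1}\ell\big(\sum_{j<m}\lambda^{-j}T^j\phi\big)$. Therefore

$$|\ell(\phi)|=O(G^{-2})\,\Big\|\sum_{j<m}\bar T^j|\phi|\,\Big\|. \tag{27}$$

### D. Matching of the two walls

Since $L\sim G^3$, we need $\lambda$ with an error $o(G^{-3})$. We obtain it from an approximate eigenfunction.

Let $\varphi(q)=\mathbb Ee^{q\xi}$. The function $(\varphi(\beta+ik)-\varphi(\beta-ik))/(2ik)$ is analytic and even in $k$. At the origin it vanishes and its $\beta$-derivative is $\sigma^2$. The implicit function theorem gives $\beta=O(k^2)$ such that

$$\tilde\lambda\equiv\varphi(\beta+ik)=\varphi(\beta-ik)=1-\tfrac12\sigma^2k^2+O(k^4).$$

The plane wave

$$B(x)=e^{\beta x}\Big(\frac{\sin kx}k+a_1\cos kx\Big)$$

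then satisfies $T_0B=\tilde\lambda B$. We fix $k$ by the condition $k(G+a_2)+\arctan(ka_1)=\pi$. Since $a_1=O(\sqrt G)$ and $a_2=O(1)$, Rouché's theorem gives a solution with $|kG-\pi|<1$, and

$$k=\frac\pi{G+a}+O(G^{-5/2}). \tag{28}$$

With $\gamma=e^{\beta G}(1+k^2a_1^2)^{1/2}=1+O(1/G)$, this condition means that

$$B(x)=\gamma\,e^{\beta(x-G)}\,\frac{\sin k(G-x+a_2)}{k}.$$

We expand the two expressions for $B$ near the two walls and compare with (19). This shows that $B-F_1$ on $[R,3R]$ and $B-\gamma F_2$ on $[G-3R,G-R]$ are both $O(G^{-3/2}R^3)$. Define

$$f=\frac\pi G\times\begin{cases}F_1&x\le R,\\B&R<x<G-R,\\\gamma F_2&x\ge G-R.\end{cases} \tag{29}$$

The moduli of $F_1$ and $F_2$ are bounded by their values at $\mathrm{Re}\,\theta$, which are monotone in $x$. By (19), they are thus $O(\sqrt G)$ where they are used in (29). It follows that $\|f-f_0\|=O(G^{-1/2})$.

We now estimate the residual $\phi=Tf-\tilde\lambda f$ by means of (22).

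- On $[2R,G-2R]$, it is negligible, because $T_0B=\tilde\lambda B$ and steps longer than $R$ contribute negligibly.
- For $x<2R$, the points $x'>3R$ contribute negligibly. We use $T_1F_1=F_1$, the matching on $[R,3R]$, and $(1-\tilde\lambda)f=O(G^{-5/2})$. This gives $\phi=O(G^{-5/2}R^3)$.
- For $x>G-2R$, the points $x'<G-3R$ contribute negligibly, and $T_2F_2=F_2$ gives the same bound.

By (24),

$$\Big\|\sum_{j<m}\bar T^j|\phi|\,\Big\|=O(G^{-3/2}R^3). \tag{30}$$

We normalize $\ell$ by $\ell(f)=1$. Then (27) gives $\lambda-\tilde\lambda=\ell(\phi)=O(G^{-7/2}R^3)$. Together with (28), this yields

$$\lambda^{L-1}\simeq\exp\Big(-\frac{\Gamma^3}{2(G+a)^2}\Big)\simeq\exp\Big(-\frac{\Omega G}2+\Omega a-\frac{3\Omega a^2}{2G}\Big). \tag{31}$$

The bound (30) also applies to $(T^m-\tilde\lambda^m)f=\sum_{j<m}\tilde\lambda^{m-1-j}T^j\phi$. The operator $T^m-\tilde\lambda^m$ has a uniformly bounded inverse on the range of $1-\Pi$. The true right eigenvector $\Pi f$ therefore satisfies

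$$\|\Pi f-f\|=O(G^{-3/2}R^3). \tag{32}$$

### E. Contribution of the last site

Assume now that $|\theta|\le AG^{-1/2}$. The function $g$ of (15) is concentrated near the upper wall, so the convergence of $\ell$ to $\ell_0$ is too crude to evaluate $\ell(g)$. We instead compute the flux through this wall in two ways.

First, the definition (14) gives exactly

$$q(x)\equiv\varphi(\theta)g(x)-Tg(x)=g(x)\,\mathbb E\big[e^{\theta\xi}(1-w(v'))\big].$$

This is negligible for $x<G-R$. For $x\ge G-R$, it equals $q_0+O(|\theta|R)$, where $q_0=w(v)\,\mathbb E[1-w(v')]$.

Second, let $\chi$ be a fixed smooth function, equal to $0$ below $1/3$ and to $1$ above $2/3$. Set $X(x)=w(v)\chi(x/G)$. For $x\ge G-R$, up to negligible terms,

$$X-TX=q_0+w(v)(1-e^{\theta t})\,\mathbb Ew(v').$$

The last term is $O(|\theta|R)$. For $s=+1$, this holds because $w(v)=e^{-2t}$. For $s=-1$, it holds because $t\le0$ and $\mathbb Ew(v')\le\mathrm{Prob}(\xi<R-|t|)$.

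For $x<G-R$, we use (22) and Taylor's formula. On the whole line we obtain

$$X-TX=q-\frac{\sigma^2}{2G^2}\chi''(x/G)+O(G^{-3})+O(|\theta|R)\,\mathbf 1_{x\ge G-R}.$$

We apply $\ell$ to this identity. By (24) and (27), the last term contributes $O(G^{-5/2}R^3)$. Since $1-\lambda\simeq\pi^2\sigma^2/(2G^2)$ and $\|\ell-\ell_0\|\to0$,

$$\ell(q)\simeq\frac{\sigma^2}{G^2}\int_0^1\sin(\pi y)\big(\chi''(y)+\pi^2\chi(y)\big)dy=\frac{\pi\sigma^2}{G^2}.$$

On the other hand, $\ell(q)=(\varphi(\theta)-\lambda)\ell(g)$ and $\varphi(\theta)-\lambda\simeq\sigma^2\theta^2/2$. Hence

$$\ell(g)\simeq\frac{2\pi}{(\theta G)^2}. \tag{33}$$

### F. Result for the generating function

Equations (15) and (26) give $Z=e^{\theta G}\lambda^{L-1}\big(\ell(g)\,\Pi f(x)+O(e^{-cG})\big)$. Since $\|g\|\le1$, Eqs. (20) and (31) imply, throughout the domain (21) and uniformly in $x$,

$$|Z(x,\theta)|=O(1)\exp\Big(G\,\mathrm{Re}\,\theta-\frac{\Omega G}2+\Omega\,\mathrm{Re}\frac1\theta\Big). \tag{34}$$

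If $|\theta|\le AG^{-1/2}$, Eqs. (32) and (33) improve the factor $O(1)$ to $O\big((1+|x|)G^{-3/2}\big)$. If moreover $x$ is fixed, then $f(x)\simeq\pi/(\theta G)$ by (19), so that

$$Z(x,\theta)\simeq\frac{2\pi^2}{(\theta G)^3}\exp\Big(\theta G-\frac{\Omega G}2+\frac\Omega\theta+\Omega\kappa-\frac{3\Omega}{2G\theta^2}\Big). \tag{35}$$

## V. The microcanonical constraint

In this Section, $G/\Gamma$ and $D/\Gamma$ stay in a compact subset of $(0,\infty)$. We show that, for both values of $s$,

$$\mathbb E\big[W_s\,\delta(S-u)\big]\simeq M\equiv\frac{\pi^{3/2}D^{3/4}}{G^3\,\Omega^{5/4}}\exp\Big(-\frac{\Omega G}2+2\sqrt{\Omega D}+\Omega\kappa-\frac{3D}{2G}\Big). \tag{36}$$

The argument applies along any sequence of admissible $(G,u)$, which gives the uniformity.

### A. Saddle point in $\theta$

We use the classical Fourier method for local limit theorems [19]. Set $\theta_0=\sqrt{\Omega/D}$, and consider the positive measure

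$$\mu_x(dy)=M^{-1}e^{\theta_0y}\,\mathbb E\big[W_s;\ S-u\in dy\mid x_1=x\big].$$

Let $\zeta(y)=\int\hat\zeta(\eta)e^{i\eta y}\frac{d\eta}{2\pi}$ be integrable, with $\hat\zeta$ continuous and compactly supported. With $\theta=\theta_0+i\eta$,

$$\int\zeta\,d\mu_x=\frac1{M}\int\frac{d\eta}{2\pi}\,\hat\zeta(\eta)\,e^{-\theta u}Z(x,\theta).$$

For $|\eta|\ge\theta_0$, we have $\mathrm{Re}(1/\theta)\le1/(2\theta_0)$. By (34), this region contributes $O(e^{-c\sqrt G})$.

For $|\eta|\le\theta_0$, we have $\mathrm{Re}(1/\theta)\le1/\theta_0-\eta^2/(2\theta_0^3)$. The improved form of (34) then gives a Gaussian majorant on the scale $\eta\sim\theta_0^{3/2}$. On this scale,

$$\theta D+\Omega/\theta=2\sqrt{\Omega D}-\Omega\eta^2/\theta_0^3+o(1).$$

The Gaussian integral equals $\theta_0^{3/2}/(2\sqrt{\pi\Omega})$. Multiplied by the remaining factors of (35), it gives exactly $M$. Dominated convergence therefore yields

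$$\int\zeta\,d\mu_x\to\int\zeta\,dy\quad\text{for fixed }x,\qquad\int\zeta\,d\mu_x=O(1+|x|)\quad\text{for all }x. \tag{37}$$

Choose an admissible $\zeta_0>0$, for instance a sum of two Fejér kernels with no common zero. We apply (37) to $\zeta_0(y)e^{i\eta y}$ for every real $\eta$. Lévy's continuity theorem then shows that $\zeta_0\mu_x$ converges weakly to $\zeta_0\,dy$. Thus the $\mu_x$-mass of any bounded interval tends to its length. Moreover, $\mu_x([-1,1])=O(1+|x|)$.

### B. From a thin shell to the exact constraint

Write $S=x_1+S'$. Let $W_s\langle x\rangle$ be the weight evaluated at $x_1=x$, with all the other couplings fixed. The constraint determines $x_1$, so

$$\mathbb E\big[W_s\,\delta(S-u)\big]=\mathbb E\big[W_s\langle u-S'\rangle\,p_h(S'-u)\big].$$

Fix $0<\varepsilon<1$, and split this average according to the cell $[j\varepsilon,(j+1)\varepsilon)$ that contains $u-S'$. By monotonicity in $x_1$, the weight lies between $W_s\langle(j+1)\varepsilon\rangle$ and $W_s\langle j\varepsilon\rangle$.

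By Section V A, the average of either bound on this event is $\simeq\varepsilon M$ for fixed $j$. It is $O((1+|j\varepsilon|)M)$ for all $j$, which is summable against the exponential tail of $p_h$.

All limit points of $\mathbb E[W_s\delta(S-u)]/M$ therefore lie between the lower and upper Riemann sums of $p_h$ with mesh $\varepsilon$. Both sums tend to one as $\varepsilon\to0$, because $p_h$ has bounded variation. This proves (36).

By the local limit theorem for bounded densities [20], the density of $S$ at $u=O(\Gamma)$ is $\simeq(2\pi\sigma^2L)^{-1/2}=\sqrt{\pi/2}\;\Gamma^{-3/2}$. Dividing (36) by it proves Eq. (4). It also shows that $[W_+(G)]_u$ has the same asymptotic form as $[W_-(G)]_u$.

## VI. Averaged gap and averaged correlation

In this Section, we compute $[I_s]_u=\int e^{-G}[W_s(G)]_u\,dG$ for $u=O(\Gamma)$.

### A. Restriction of the range of $G$

We drop the last factor of (12) and integrate the delta function over the last step $\xi$. The density of this step is $O(e^{-\theta\xi})$ for $\theta=G^{-1/2}$. Equation (34) for $L-1$ sites then gives

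$$[W_s(G)]_u\le\exp\Big(-\frac{\Gamma^3}{2G^2}+O(\sqrt\Gamma)\Big)\qquad\text{for }\delta\Gamma\le G\le A\Gamma. \tag{38}$$

This holds for any fixed $\delta$ and $A$, whatever the sign of $G-u$. There are three remaining regions.

- The region $G>A\Gamma$ contributes at most $e^{-A\Gamma}$.
- The region $G<-A\Gamma$ contributes $O(\Gamma^{3/2}e^{-A\Gamma})$, because $W_s\le1/v_1=h_1^2e^{2G}$.
- The region $-A\Gamma\le G\le\delta\Gamma$ contributes at most $e^{A\Gamma}[W_s(\delta\Gamma)]_u$, by monotonicity in $G$.

Taking first $A$ large and then $\delta$ small makes all three smaller than any prescribed power of $e^{-\Gamma}$.

### B. Critical region

The function $G+\Gamma^3/(2G^2)$ has its unique minimum $3\Gamma/2$ at $G=\Gamma$. By (38), only the values $G=\Gamma+y$ with $|y|\le\delta'\Gamma$ contribute, for any fixed $\delta'>0$. When $b/\Gamma$ is bounded below and $\delta'$ is small, Eq. (4) applies in this range.

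The exponent of the integrand is at most $-\frac32\Gamma+2\sqrt b-cy^2/\Gamma+O(1+|y|/\sqrt\Gamma)$. For $y=O(\sqrt\Gamma)$, it equals

$$-\frac{3\Gamma}2+2\sqrt b+\kappa-\frac{3b}{2\Gamma}-\frac{3y^2}{2\Gamma}+y\Big(\frac1{\sqrt b}-\frac{3\sqrt b}\Gamma\Big)+o(1).$$

The Gaussian integral over $y$ is $\sqrt{2\pi\Gamma/3}\,\exp\big(\frac\Gamma{6b}-1+\frac{3b}{2\Gamma}\big)$. By dominated convergence,

$$[I_+]_u\simeq[I_-]_u\simeq\frac{2\pi^{3/2}}{\sqrt3}\,\frac{b^{3/4}}\Gamma\exp\Big(-\frac{3\Gamma}2+2\sqrt b+\frac\Gamma{6b}+\kappa-1\Big).$$

With (10), this proves (5) and (6). At the critical point $u=0$, the final result reads

$$\boxed{\ [\Delta]_0\simeq\pi\,[C]_0\simeq\frac{4\pi^{3/2}}{\sqrt3}\,e^{\kappa-5/6}\;\Gamma^{-1/4}\,e^{-\frac32\Gamma+2\sqrt\Gamma}\ } \tag{39}$$

### C. Ordered side

Let $u=\rho\Gamma$ with $\rho\ge1$. If $W_-(G)=1$, then $S\le x_L<G$. Hence $[W_-(G)]_u=0$ for $G\le u$. The function $G+\Gamma^3/(2G^2)$ increases for $G\ge\Gamma$, so (38) and (10) give

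$$[I_\pm]_u\le\exp\Big(-u-\frac{\Gamma^3}{2u^2}+O(\sqrt\Gamma)\Big).$$

Conversely, monotonicity gives $[I_s]_u\ge e^{-G}[W_s(G)]_u$ for every $G$. We take $G=u+\delta\Gamma$, apply Section V, and let $\delta\to0$. This gives the matching lower bound and proves (7).

### D. Discussion

For $\sigma^2=2$, the exponential factor in (39) is that of Eq. (3), but the power is $L^{-1/12}$. The discrepancy comes from the last saddle-point step in [5]. The density of $G/\sqrt L$ obtained there has the prefactor $(G/\sqrt L)^{-3/2}$, which is of order $L^{1/4}$ at the saddle. The width of the saddle in this variable is $L^{-1/3}$, and the product is $L^{-1/12}$. The RSRG scaling function itself thus has the correct tail, up to the factor $e^{\Omega\kappa}$ in (4).

The ratio $1/\pi$ is not fixed by the RSRG. By (8), a single isolated low level would give $C=\Delta/2$ at $S=0$. Higher levels therefore matter in the samples that dominate the averages.

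The following interpretation is heuristic and is not used in the proof. Suppose that in these samples the numbers $\ln(\epsilon_k/\epsilon_1)$, $k\ge2$, form a Poisson process of unit density. The product in (8) then averages to $(1+\omega^2/\epsilon_1^2)^{-3/2}$, which gives $\Delta/\pi$.

Off criticality, three scales appear.

1. For $u\sim1$, that is $u/L\sim L^{-1}$, the correlation is multiplied by $e^u$. This agrees with the exponent $\tilde\nu=1$ of [2,5]. The averaged gap does not change on this scale.
2. For $u\sim\sqrt\Gamma$, that is $u/L\sim L^{-5/6}$, Eq. (5) gives $[\Delta]_u/[\Delta]_0\simeq e^{-u/\sqrt\Gamma}$.
3. For $u=\rho\Gamma$, that is $u/L\sim L^{-2/3}$, the limit of $\Gamma^{-1}\ln[\Delta]_u$ equals $-3/2$ for all $\rho\le1$ and is given by (7) beyond. Its second derivative jumps at $\rho=1$.

The law $\ln[\Delta]_u\simeq-u$, associated with $\tilde\nu=1$ in [5], is thus reached only for $\rho\gg1$.

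## VII. Conclusions

We have obtained the microcanonical averages of the gap and of the end-to-end correlation for the lattice Hamiltonian, including their amplitudes. Each depends on the disorder only through $\sigma$ and $\kappa$, and their ratio is universal. The finite-size crossover of the averaged gap involves the scales $L^{-5/6}$ and $L^{-2/3}$, which correspond neither to $\nu=2$ nor to $\tilde\nu=1$.

The proof does not cover discrete distributions or the region $-u\gg L^{1/3}$. For $u\ge\Gamma$, only the leading exponent has been determined.

## Appendix A: Invariant measure of the critical Kesten recursion

We prove (16) for $V=V^+$. The case of $V^-$ is identical. Let $p$ be the density of $\xi$, which is bounded and has exponential tails. The function $V$ is nondecreasing and vanishes for $y\le0$. For $y>0$, invariance means

$$V(y)=\mathbb E\,V(\tilde y-\xi)=(V*p)(\tilde y),\qquad\tilde y=y+\tfrac12\ln(1-e^{-2y}).$$

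Thus $V$ is a nonnegative martingale along the chain $y\mapsto\tilde y-\xi$, stopped on the negative axis. Fix $n>0$. A centered random walk exceeds $n+1$ within some fixed number of steps with probability at least $2/3$. For large $y$, the chain therefore exceeds $y+n$ within that time with probability at least $1/2$. Optional stopping gives $V(y+n)\le2V(y)$. Since $n$ is arbitrary, $V$ grows more slowly than any exponential.

Set $Q=V-V*p$. For $y\ge1$, we have $Q(y)=(V*p)(\tilde y)-(V*p)(y)$. The derivative $p*dV$ grows subexponentially, so $Q$ is exponentially small. For $y<0$, it is exponentially small because of the tail of $p$. Hence $Q=O(e^{-c|y|})$.

For small $\mathrm{Re}\,q>0$, the two-sided Laplace transform of $V*p$ is

$$\frac{\tilde Q(q)\,\varphi(-q)}{1-\varphi(-q)}.$$

In a sufficiently thin strip $|\mathrm{Re}\,q|\le c$, the denominator vanishes only at $q=0$, where it has a double zero. The numerator tends to zero at infinity in the strip. It is integrable on vertical lines, being a product of two square-integrable functions.

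Moving the inversion contour from $\mathrm{Re}\,q=c$ to $\mathrm{Re}\,q=-c$ gives $V(y)=\alpha_1y+\alpha_0+O(e^{-cy})$. If $\alpha_1=0$, the recursion would have an invariant probability. This is impossible, because its $n$-th iterate stochastically dominates $\max_{j<n}e^{2\Sigma_j}$, which diverges. So $\alpha_1>0$, and dividing by it gives (16).

## Appendix B: Convergence to the Dirichlet heat kernel

Let $Y=[R,G-R]$, and let $P=\mathbf 1_YT_0$ be the operator of the walk killed outside $Y$. Decomposing according to the first visit to $Y^c$ gives

$$T^m=(\mathbf 1_YT)^m+\sum_{j<m}(\mathbf 1_YT)^j\,\mathbf 1_{Y^c}T^{m-j}.$$

By (22), we may replace $\mathbf 1_YT$ by $P$ with a negligible error.

The terms with $m-j\ge G^{3/2}$ have total norm $o(1)$, by (23) and $\sum_jP^j\mathbf 1_{Y^c}\le1$. The other terms are bounded by the probability that the free walk first leaves $Y$ during the last $G^{3/2}$ steps. This probability tends to zero uniformly in the starting point, by Donsker's theorem, because the Brownian exit time has no atom at positive times. Hence $\|T^m-P^m\|\to0$.

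It remains to compare $P^m$ with $\mathcal D$. In both operators, we remove the killing during the last fraction $\delta$ of the time. By the same argument, the error vanishes when $G\to\infty$ and then $\delta\to0$.

A normalized sum of centered i.i.d. variables with a density and a finite variance converges to the Gaussian law in total variation [20]. The last $\lfloor\delta m\rfloor$ steps can therefore be replaced by one Gaussian step, with an error $o(1)$ in norm.

This Gaussian step maps the unit ball into a family of functions of $x/G$ that are uniformly bounded and uniformly Lipschitz. On such a family, Donsker's theorem for the first part of the trajectory gives convergence uniformly in the function and in the starting point. This proves (25).
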